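\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theononumber}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\del}{\partial}
\newcommand{\f}{\phi}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sh}{^{\sharp}}

\title{The differential Galois group of the Picard-Vessiot closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

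\begin{document}

\begin{abstract}
The absolute differential Galois group of a one-variable function field over $\C$ is free, and hence independent of the field. We prove that after one more layer of linear differential equations the Galois group determines the field. The same holds for every finitely generated differential field, and open homomorphisms between these groups give rise to field embeddings. For the full Picard-Vessiot closure neither finite generation nor openness is needed: every non-degenerate homomorphism that respects closed subgroups is induced by a unique embedding of fields. The proof uses translations of primitives to locate the multiplicative group of a field inside its Kummer completion, and then to recover the addition.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a differential field of characteristic zero with algebraically closed field of constants $k$. Solving all linear differential equations over $F$ produces a Picard-Vessiot extension $F_1/F$, whose Galois group is the absolute differential Galois group of $F$. For $F=\C(x)$, A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer showed that this group is free proalgebraic (\cite{BHHW}), as B.H.~Matzat had conjectured. By work of Wibmer (\cite{Wibmer}) and of R.~Feng and Wibmer (\cite{FengWibmer}), it is free on $|k|$ generators for every one-variable function field over $k$. An analog for regular singular equations is proved in \cite{BellWibmer}.

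In contrast to an algebraic closure, the field $F_1$ is not closed under the operation that created it, because there are new linear differential equations with coefficients in $F_1$. Iterating gives a tower
\[
F\subseteq F_1\subseteq F_2\subseteq\cdots,
\]
whose union $F_\infty$ is the \emph{Picard-Vessiot closure} of $F$. It consists of everything that can be reached from $F$ by successively solving linear differential equations. We write $G_n(F)$ for the group of differential automorphisms of $F_n/F$, where $1\leq n\leq\infty$. A.~Magid introduced the closure and established a Galois correspondence for it (\cite{Magid1}, \cite{Magid2}). D.~Meretzky and A.~Pillay have recently studied it by model-theoretic methods (\cite{MeretzkyPillay}).

Matzat's conjecture describes $G_1(F)$, and it is natural to ask whether the higher groups admit a similar description. In particular, are they still independent of the function field? We show that the opposite is true from the second layer on (Corollary~\ref{cor: isom}). Here and below, a \emph{morphism} between two of these groups is a homomorphism under which images and preimages of Zariski closed subgroups are closed. It is not required to be algebraic, and the two fields of constants are not assumed to be related.

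\begin{theononumber}[Two layers determine the field]
Let $F$ and $E$ be differential fields with non-zero derivations that are finitely generated as fields over their constants. Every isomorphism $G_2(E)\to G_2(F)$ gives rise to a canonical equivariant isomorphism of fields $F_1\to E_1$, which maps $F$ onto $E$. In particular, two one-variable function fields have isomorphic groups $G_2$ if and only if they are isomorphic.
\end{theononumber}

The number of layers is optimal, by the freeness of $G_1$. Our main result (Theorem~\ref{result}) is more general: for all $n\geq 2$ it attaches a field embedding $F_{n-1}\to E_{n-1}$ to every morphism $G_n(E)\to G_n(F)$ whose image has finite index. For the full closure, the assumptions on the fields and on the index can be dropped (Theorem~\ref{theo: closure}).

\begin{theononumber}[Morphisms come from field embeddings]
Let $F$ and $E$ be arbitrary differential fields, and let $\alpha\colon G_\infty(E)\to G_\infty(F)$ be a morphism whose image has an infinite orbit on $F_\infty$. Then there is a unique embedding of fields $\f\colon F_\infty\to E_\infty$ such that $\sigma\circ\f=\f\circ\alpha(\sigma)$ for all $\sigma\in G_\infty(E)$.
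\end{theononumber}

These theorems recover the fields and their constants. We do not prove that they recover the derivation in general. The tower does not change when the derivation is multiplied by an element of $F^\times$, so at best the derivation is determined up to such a factor. For one-variable function fields this is automatic. In higher transcendence degree we show that $G_3(F)$ remembers all $k$-linear relations among logarithmic derivatives. This determines the derivation up to a factor when it is integrable in the sense of Darboux (Corollary~\ref{cor: darboux}), and it shows that the group depends on more than the underlying field.

Our results are differential counterparts of the birational theorems of anabelian geometry. J.~Neukirch and K.~Uchida proved that a number field is determined by its absolute Galois group (\cite{Neukirch}, \cite{Uchida}), and F.~Pop treated function fields over finitely generated fields (see \cite{Pop}). M.~Sa\"idi and A.~Tamagawa showed that three solvable layers suffice for number fields (\cite{SaidiTamagawa}). Open homomorphisms were treated by S.~Mochizuki for function fields over sub-$p$-adic fields (\cite{Mochizuki}). For number fields they are the subject of a conjecture of Uchida, a proof of which has recently been announced (\cite{OpenAI}). All these results rest on the arithmetic of the ground field. For curves over $\C$, both the usual absolute Galois group and the group $G_1$ are free, so neither can distinguish two curves.

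The idea of recovering a field from its multiplicative group and the relation of algebraic dependence, detected by the vanishing of symbols, is due to F.~Bogomolov and Yu.~Tschinkel (\cite{BogomolovTschinkel}; see also \cite{CadoretPirutka}). The well-known obstacle to applying it in Galois theory is that Kummer theory only yields the profinite completion of the multiplicative group. Our proof has two main steps.

\begin{itemize}
\item We identify the multiplicative group inside its completion (Proposition~\ref{prop: discrete}). If $t$ is a primitive over a field $K$ and $a\in K^\times$, then the translation $t\mapsto t+\frac1r$ multiplies $\exp\int t\,\frac{\del a}{a}$ by an $r$-th root of $a$. Thus one exponential of the second layer encodes all roots of $a$. No other element of the completion is encoded in this way.
\item We recover the addition from a functional equation attached to three primitives $t_1$, $t_2$ and $t_1+t_2$ (Proposition~\ref{prop: addition}). This argument is elementary, and it applies to homomorphisms as well as to isomorphisms. It uses none of the reconstruction theorems cited above.
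\end{itemize}

\medskip

{\bf Structure of the manuscript.} Section~\ref{sec: tower} recalls the Galois correspondence for the tower and characterizes primitives and exponentials by their Galois groups. Section~\ref{sec: kummer} contains the required Kummer theory. In Section~\ref{sec: field} we construct a field embedding from a surjective morphism, and in Section~\ref{sec: main} we deduce the main results.

\section{Iterated Picard-Vessiot extensions}\label{sec: tower}

In this section we fix notation and show that extensions generated by a primitive or by an exponential can be recognized group-theoretically.

Throughout the paper, differential fields have characteristic zero, a single derivation $\del$, and an algebraically closed field of constants. The constants of $F$ are denoted by $k$, and those of $E$ by $k_E$. ``Finitely generated'' always means finitely generated as a field extension, and $\bar F$ is the algebraic closure of $F$. We refer to \cite{SingerPut} for Picard-Vessiot theory, and to \cite[Section~3.1]{BHHW} for the case of infinite families of equations.

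\subsection{The tower and its Galois correspondence}

Put $F_0=F$. Let $F_{n+1}$ be the Picard-Vessiot extension for the family of all linear differential equations over $F_n$, and let $F_\infty=\bigcup_n F_n$. All these fields have constants $k$. When $n=\infty$, we read $n-1$ as $\infty$. We will use the following facts without comment.

\begin{itemize}
\item We have $\bar F\subseteq F_1$. If $F'/F$ is algebraic, then $F'_n=F_n$ for $n\geq1$, because an element that satisfies a linear differential equation over $F'$ also satisfies one over $F$.
\item Replacing $\del$ by $a\del$ with $a\in F^\times$ changes neither the fields $F_n$ nor the groups $G_n(F)$.
\item By the uniqueness of Picard-Vessiot extensions, an isomorphism of differential fields extends, layer by layer, to their towers.
\item If $K$ is a differential field with $F\subseteq K\subseteq F_\infty$, then $K_\infty=F_\infty$.
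\end{itemize}

Fix $n\geq1$. For a differential field $K$ between $F$ and $F_n$, let $G_K\subseteq G_n(F)$ be the subgroup fixing $K$ pointwise. Subgroups of this form are called \emph{closed}. We call a differential field $P$ with $K\subseteq P\subseteq K_\infty$ \emph{normal} over $K$ if it is stable under $\Aut^\del(K_\infty/K)$. The following lemma is part of Magid's Galois correspondence.

\begin{lemma}\label{lemma: correspondence}
The fixed field of $G_K$ is $K$. Let $K\subseteq P\subseteq F_n$ be differential fields. Then $G_P$ has finite index in $G_K$ if and only if $P/K$ is finite. It is normal in $G_K$ if and only if $P/K$ is normal, and in that case $G_K/G_P=\Aut^\del(P/K)$.
\end{lemma}

\begin{proof}
An element of $F_n\smallsetminus K$ lies in $K_{j+1}\smallsetminus K_j$ for some $j\geq 0$, so it is moved by an automorphism of $K_{j+1}/K_j$. This automorphism extends to $K_\infty=F_\infty$, and it preserves $F_n$ because it fixes $F$. This proves the first assertion. In the same way every differential $K$-automorphism of $P$ extends to an element of $G_K$. The remaining assertions follow formally, using Artin's lemma for the statement about the index.
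\end{proof}

Every element of $F_\infty$ is differentially algebraic over $F$, so together with its derivatives it generates a finitely generated extension. Since subextensions of finitely generated extensions are finitely generated, we obtain:
\begin{equation}\label{eq: acc}
P/K \text{ is finitely generated}\iff
\begin{array}{l}\text{the differential fields between $K$ and $P$}\\ \text{satisfy the ascending chain condition.}\end{array}
\end{equation}

\begin{defi}
A group homomorphism $\alpha\colon G_n(E)\to G_n(F)$ is a \emph{morphism} if images and preimages of closed subgroups are closed. A morphism is \emph{open} if its image has finite index, and it is an \emph{isomorphism} if it is bijective.
\end{defi}

\begin{rem}
The closed subgroups are exactly those that are closed in the Zariski topology. The closed sets of this topology are defined by equations $p(\sigma(a))=0$, where $a$ is a finite tuple from $F_n$ and $p$ is a polynomial over $F_n$. Indeed, if a subgroup $H$ has fixed field $K$, then the ideal of an orbit $Ha$ is $H$-stable and hence defined over $K$. So the Zariski closure of $H$ is $G_K$. For $n=1$ we recover the closed subgroups of the absolute differential Galois group.
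\end{rem}

\subsection{Primitives and exponentials}

An element $t$ is a \emph{primitive} over $K$ if $\del t\in K$, and $y\neq0$ is an \emph{exponential} over $K$ if $\del y/y\in K$. The extensions generated by a transcendental primitive or exponential in $K_\infty$ are precisely the Picard-Vessiot extensions with group $\Ga$ or $\Gm$, respectively.

The next lemma is close to the model-theoretic fact that non-orthogonality produces an internal quotient (see \cite[Chapter~7]{Pillay}). We give a direct proof.

\begin{lemma}\label{lemma: meets first layer}
If $P$ is normal over $K$ and $P\neq K$, then $P\cap K_1\neq K$.
\end{lemma}

\begin{proof}
Suppose not. Then there is $j\geq1$ with $P\cap K_j=K$ and $P\cap K_{j+1}\neq K$, and we may assume that $P\subseteq K_{j+1}$. The group $H=\Aut^\del(K_\infty/K_j)$ acts trivially on $K_j$, and it acts on $P$ with fixed field $K$. Applying $H$ to a shortest linear relation shows that $P$ and $K_j$ are linearly disjoint over $K$.

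The compositum $PK_j$ is an $H$-stable subfield of $K_{j+1}$, so it is a non-trivial Picard-Vessiot extension of $K_j$. Hence there are an invertible matrix $Y$ over $PK_j$ and a non-trivial representation $\rho$ of $H$ by constant matrices with $h(Y)=Y\rho(h)$ for $h\in H$. Write $Y=U/v$, where $v$ and the entries of $U$ lie in $P\otimes_KS$ for a finitely generated $K$-algebra $S\subseteq K_j$. Then
\[
h(U)\,v=U\rho(h)\,h(v)\qquad\text{for all }h\in H.
\]
By the Nullstellensatz there is a $K$-algebra homomorphism $S\to\bar K$ under which $v\det U$ has non-zero image in $P\otimes_K\bar K=P\bar K$. The induced map is $H$-equivariant, since $H$ acts through the first tensor factor. We obtain an invertible matrix $Y_0$ over $P\bar K$ with $h(Y_0)=Y_0\rho(h)$.

The entries of $\del(Y_0)Y_0^{-1}$ are $H$-invariant elements of $P\otimes_K\bar K$, so they lie in $\bar K$. Thus the entries of $Y_0$ lie in $K_1\subseteq K_j$ and are fixed by $H$. This contradicts the non-triviality of $\rho$.
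\end{proof}

\begin{prop}\label{prop: recognition}
Let $P$ be normal over $K$. Assume that $A=\Aut^\del(P/K)$ is infinite, and that $\Aut^\del(P/K')$ is finite for every intermediate differential field $K'\neq K$. If $A$ is torsion-free, then $P$ is generated by a transcendental primitive over $K$. Otherwise $P$ is generated by a transcendental exponential.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma: meets first layer}, $P'=P\cap K_1$ is a non-trivial Picard-Vessiot extension of $K$. So $P/P'$ is finite. The Galois group of $P'/K$ is an infinite proalgebraic group all of whose proper closed subgroups are finite. It is therefore $\Ga$ or $\Gm$, and $P'=K(y)$ for a primitive or an exponential $y$.

The hypothesis also implies that $K$ is algebraically closed in $P$, so $A$ acts on $P\bar K$ over $\bar K$. The branch locus of the finite extension $P\bar K/\bar K(y)$ is a finite $A$-stable subset of the projective line. It is therefore contained in $\{\infty\}$ in the first case and in $\{0,\infty\}$ in the second. Hence $P\bar K$ equals $\bar K(y)$ in the first case, and $\bar K(y^{1/r})$ for some $r$ in the second. Both fields lie in $K_1$. Thus $P=P'$, and the two cases are distinguished by the torsion of $A$.
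\end{proof}

We will need a supply of primitives.

\begin{lemma}\label{lemma: many primitives}
Let $K/C$ be a finitely generated transcendental extension of differential fields with the same constants $k$. Then $\dim_k K/\del K=\infty$.
\end{lemma}

\begin{proof}
We use Rosenlicht's form of a theorem of Ax (\cite[Theorem~1]{Rosenlicht}). It states that if $N$ expressions $\sum_j c_{ij}\,\del u_j/u_j+\del v_i$, with $c_{ij}\in k$, $u_j\in K^\times$ and $v_i\in K$, lie in $C$, and if $N$ exceeds the transcendence degree of $K/C$, then the forms $\sum_j c_{ij}\,du_j/u_j+dv_i\in\Omega_{K/C}$ are linearly dependent over $k$.

Let $x\in K$ be transcendental over $C$, and put $u_j=x-j$ for $j\in\Z$. By taking residues, no non-trivial $k$-linear combination of the forms $du_j/u_j$ is exact. Hence the linear relations among the classes of the elements $\del u_j/u_j$ in $K/\del K$ form a space of finite dimension.
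\end{proof}

By Ostrowski's theorem (see \cite{Kolchin}), primitives of elements that are linearly independent in $K/\del K$ are algebraically independent over $K$.

\section{Characters and Kummer theory}\label{sec: kummer}

In this section $K$ is a differential field with constants $k$. We express its multiplicative group, and algebraic dependence among its elements, in terms of characters.

\subsection{Kummer classes}

For $w\in K$, choose $y\in K_1^\times$ with $\del y=wy$ and put $\chi_w(\sigma)=\sigma(y)/y$. The characters $\chi_w\colon\Aut^\del(K_\infty/K)\to k^\times$ form a group $X(K)$, which we write additively. The map $w\mapsto\chi_w$ identifies it with
\[
X(K)=K/\ell(K),\qquad\text{where }\ \ell(K)=\{\del a/a\mid a\in K^\times\}.
\]
A differential $k$-automorphism $\sigma$ of $K_\infty$ that preserves $K$ acts on $X(K)$ by $(\sigma\chi)(g)=\chi(\sigma^{-1}g\sigma)$, and we have $\sigma\chi_w=\chi_{\sigma(w)}$.

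The \emph{Kummer class} of $a\in K^\times$ is the homomorphism
\[
\kappa_a\colon\Q/\Z\to X(K),\qquad q\mapsto\chi_{q\,\del a/a}.
\]
Thus $\kappa_a(1/r)$ is the usual character $\sigma\mapsto\sigma(a^{1/r})/a^{1/r}$, and it vanishes if and only if $a$ is an $r$-th power in $K$. By Kummer theory, $\operatorname{Hom}(\Q/\Z,X(K))$ is the completion $\varprojlim K^\times/(K^\times)^r$. The following proposition singles out the image of $K^\times$ in it.

\begin{prop}\label{prop: discrete}
Let $t\in K_1$ be a transcendental primitive over $K$. For $q\in\Q$, let $\tau_q$ be the automorphism $t\mapsto t+q$ of $K(t)/K$. A homomorphism $h\colon\Q/\Z\to X(K)$ is the Kummer class of an element of $K^\times$ if and only if there is $\xi\in X(K(t))$ such that
\[
\tau_q\xi-\xi=h(q)\quad\text{in }X(K(t))\text{ for all }q\in\Q.
\]
\end{prop}

\begin{proof}
If $h=\kappa_a$, take $\xi=\chi_{t\,\del a/a}$.

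For the converse, consider the map $K(t)\to K[t]$ that takes the polynomial part of a rational function. It commutes with each $\tau_q$. If $p\in K[t]$ is monic, then $\del p$ has smaller degree than $p$, so $\del p/p$ has polynomial part zero. Hence $\ell(K(t))$ is mapped onto $\ell(K)$, and we obtain an equivariant homomorphism
\begin{equation}\label{eq: polynomial part}
X(K(t))\to K[t]/\ell(K).
\end{equation}
Let $p\in K[t]$ represent the image of $\xi$. Then $p(t+q)-p(t)$ lies in $K$ and represents $h(q)$. So $p=bt+c$ with $b,c\in K$, and $h(q)=\chi_{qb}$. Since $h(1)=0$, we have $b=\del a/a$ for some $a\in K^\times$. Thus $h=\kappa_a$.
\end{proof}

\subsection{Algebraic dependence}

In this subsection, $K$ is finitely generated over an algebraically closed differential subfield $C\supseteq k$. For $a\in K\smallsetminus C$ there is a discrete valuation of $K/C$ that does not vanish on $a$. Hence the kernel of $a\mapsto\kappa_a$ is $C^\times$.

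For $a,b\in K^\times$, let $(a,b)_r\in H^2(K,\mu_r\otimes\mu_r)$ be the cup product of $\kappa_a(1/r)$ and $\kappa_b(1/r)$, viewed as characters of the usual absolute Galois group of $K$. The following criterion is well known (cf.\ \cite{BogomolovTschinkel}).

\begin{lemma}\label{lemma: symbols}
Two elements $a,b\in K^\times$ are algebraically dependent over $C$ if and only if $(a,b)_r=0$ for all $r\geq1$.
\end{lemma}

\begin{proof}
If they are dependent, the symbols vanish over $C(a,b)$ by Tsen's theorem. Otherwise, extend $x_1=a$, $x_2=b$ to a transcendence basis $x_1,\dots,x_d$ of $K/C$. For a suitable $e$, the field $K$ embeds into $C((x_1^{1/e}))\cdots((x_d^{1/e}))$. The latter has absolute Galois group $\widehat\Z^d$, and the symbol $(x_1^{1/e},x_2^{1/e})_r$ has order $r$ there. So $(a,b)_r\neq0$ for $r>e^2$.
\end{proof}

All uniqueness statements below come from the next lemma.

\begin{lemma}\label{lemma: unique}
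Let $a,b\in K\smallsetminus C$ and $u\in\widehat\Z^\times$. If $\kappa_a=u\kappa_b$ and $\kappa_{a+1}=u\kappa_{b+1}$, then $a=b$ and $u=1$.
\end{lemma}

\begin{proof}
Choose a discrete valuation $v$ of $K/C$ with $v(b)\neq0$. Then $v(a)=uv(b)$ in $\widehat\Z$. So $u$ is rational, and hence $u=\pm1$. Therefore $a/b^u$ and $(a+1)/(b+1)^u$ lie in $C$. In $\Omega_{K/C}$ we get
\[
\frac{da}{a}=u\,\frac{db}{b},\qquad\frac{da}{a+1}=u\,\frac{db}{b+1}.
\]
Since $da\neq0$, it follows that $(a+1)/a=(b+1)/b$. So $a=b$ and $u=1$.
\end{proof}

\section{Constructing field embeddings via primitives}\label{sec: field}

The goal of this section is to turn a surjective morphism of Galois groups into a field embedding (Proposition~\ref{prop: addition}). We first obtain a map of multiplicative groups and then show that it comes from an additive map.

Throughout this section, $F$ and $E$ are algebraically closed, $2\leq n\leq\infty$, and $\alpha\colon G_n(E)\to G_n(F)$ is a surjective morphism. We make the following assumption.

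\begin{itemize}
\item[$(*)$] There is a differential field $B\subseteq F_{n-1}$, finitely generated over $F$, such that $F_{n-1}$ contains infinitely many primitives over $B$ that are algebraically independent over $B$.
\end{itemize}

Fix one of these primitives, $t_0$. Let $\cK$ be the set of differential fields $K$ with $B(t_0)\subseteq K\subseteq F_{n-1}$ that are finitely generated over $F$. This is a directed set with union $F_{n-1}$. For each $K\in\cK$, infinitely many of the primitives in $(*)$ remain algebraically independent over $K$. Moreover $K_1\subseteq F_n$, so the elements of $X(K)$ are characters of $G_K$.

For any differential field $K$ between $F$ and $F_n$, let $K\sh\subseteq E_n$ be the field with
\[
G_{K\sh}=\alpha^{-1}(G_K).
\]
We regard characters of $G_{K\sh}$ as characters of $\Aut^\del(E_\infty/K\sh)$.

\begin{lemma}\label{lemma: dictionary}
Let $F\subseteq K\subseteq P\subseteq F_n$ be differential fields.
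\begin{enumerate}
\item The operation $\sharp$ is an inclusion-preserving bijection from the intermediate differential fields of $P/K$ to those of $P\sh/K\sh$.
\item If $P/K$ is finitely generated, then so is $P\sh/K\sh$.
\item If $P/K$ is normal, then so is $P\sh/K\sh$, and $\alpha$ induces $\Aut^\del(P\sh/K\sh)\cong\Aut^\del(P/K)$.
\item If $P/K$ is generated by a transcendental primitive (resp.\ exponential), then so is $P\sh/K\sh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha$ is a surjective morphism, it identifies the closed subgroups containing its kernel with the closed subgroups of $G_n(F)$. So (i) and (iii) follow from Lemma~\ref{lemma: correspondence}. Then (ii) follows from (\ref{eq: acc}), and (iv) from Proposition~\ref{prop: recognition}.
\end{proof}

This lemma uses neither $(*)$ nor the assumption that $F$ and $E$ are algebraically closed.

\subsection{The multiplicative groups}

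\begin{lemma}\label{lemma: characters}
There is a group isomorphism $\iota\colon k^\times\to k_E^\times$ such that for all $K\in\cK$ and $\chi\in X(K)$, the character
\[
\chi\sh=\iota\circ\chi\circ\alpha
\]
of $G_{K\sh}$ belongs to $X(K\sh)$.
\end{lemma}

\begin{proof}
By (\ref{eq: polynomial part}), the characters $\chi_{t_0^j}$ with $j\geq1$ are linearly independent in $X(B(t_0))$. The corresponding exponentials are therefore algebraically independent over $B(t_0)$. Since every $K\in\cK$ has finite transcendence degree over $B(t_0)$, the image of $X(B(t_0))$ in $X(K)$ has infinite rank.

Let $\chi\in X(K)$ have infinite order. Its kernel corresponds to an extension generated by a transcendental exponential. By Lemma~\ref{lemma: dictionary}(iv), there are a surjective character $\chi'\in X(K\sh)$ and a group isomorphism $\iota_\chi\colon k^\times\to k_E^\times$ with $\chi'=\iota_\chi\circ\chi\circ\alpha$. The character $\chi'$ is unique up to sign. So $\iota_\chi$ is unique up to composition with $c\mapsto c^{-1}$, which we also call a change of sign.

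Suppose that $\chi_1,\chi_2\in X(K)$ are linearly independent. Then $(\chi_1,\chi_2)$ maps $G_K$ onto $(k^\times)^2$, so $(\chi_1',\chi_2')$ maps $G_{K\sh}$ onto $(k_E^\times)^2$. The preimage under $\alpha$ of $\ker(\chi_1-\chi_2)$ is closed and contains the kernel of $(\chi_1',\chi_2')$. By the Picard-Vessiot correspondence, its image in $(k_E^\times)^2$ is an algebraic subgroup. This image is the graph of the bijection $\iota_{\chi_2}\circ\iota_{\chi_1}^{-1}$, so it is the diagonal or the antidiagonal. Hence $\iota_{\chi_1}$ and $\iota_{\chi_2}$ agree up to sign.

Any two characters of infinite order are both independent of some third one. So $\iota_\chi$ is independent of $\chi$ up to sign. It is also independent of $K$, because some character of $B(t_0)$ has infinite order in $X(K)$. Let $\iota$ be one of the two common values. Then the assertion holds for characters of infinite order, and every character is a difference of two of these.
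\end{proof}

Fix such an $\iota$. The maps $\chi\mapsto\chi\sh$ are injective homomorphisms that commute with restriction. They are equivariant, in the sense that $\sigma(\chi\sh)=(\alpha(\sigma)\chi)\sh$ whenever $\alpha(\sigma)$ preserves $K$.

\begin{prop}\label{prop: multiplicative}
For $K\in\cK$ there is a unique homomorphism
\[
\psi\colon K^\times/F^\times\to (K\sh)^\times/E^\times
\]
with $\kappa_{\psi(a)}(q)=\kappa_a(q)\sh$ for all $a\in K^\times$ and $q\in\Q$. These homomorphisms are injective, equivariant and compatible with inclusions in $\cK$. If $a$ and $b$ are algebraically dependent over $F$, then $\psi(a)$ and $\psi(b)$ are algebraically dependent over $E$.
\end{prop}

\begin{proof}
Choose a transcendental primitive $t\in F_{n-1}$ over $K$. By Lemma~\ref{lemma: dictionary}, we have $K(t)\sh=K\sh(T)$ for a transcendental primitive $T$ over $K\sh$, and $\alpha$ induces an isomorphism $k_E\to k$ between the groups of translations. After rescaling $T$, this isomorphism maps $1$ to $1$, and so it is the identity on $\Q$.

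Let $a\in K^\times$ and $\xi=\chi_{t\,\del a/a}$. By equivariance, $\tau_q\xi\sh-\xi\sh=\kappa_a(q)\sh$ in $X(K\sh(T))$ for all $q\in\Q$. Proposition~\ref{prop: discrete} shows that $q\mapsto\kappa_a(q)\sh$ is the Kummer class of an element of $(K\sh)^\times$. The extensions $K/F$ and $K\sh/E$ are finitely generated, so the two Kummer maps have kernels $F^\times$ and $E^\times$. This gives the existence, uniqueness and injectivity of $\psi$. Equivariance and compatibility with inclusions follow from uniqueness.

Every finite Galois extension $K'/K$ lies in $F_n$, and $K'{}\sh/K\sh$ is a Galois extension with the same group. So $\alpha$ induces a continuous homomorphism from the absolute Galois group of $K\sh$ to that of $K$. If we identify the roots of unity by $\iota$, pullback along this homomorphism takes $(a,b)_r$ to $(\psi(a),\psi(b))_r$. The last assertion now follows from Lemma~\ref{lemma: symbols}.
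\end{proof}

\subsection{The addition}

We write $\equiv$ for equality modulo $E^\times$.

\begin{prop}\label{prop: addition}
After changing the sign of $\iota$ if necessary, there is an embedding of fields $\f\colon F_{n-1}\to E_n$ such that $\f(k)=k_E$, and such that $\f(K)\subseteq K\sh$ and $\psi(a)\equiv\f(a)$ for all $K\in\cK$ and $a\in K^\times$.
\end{prop}

\begin{proof}
We first fix $K\in\cK$ and construct $\f$ on $K$. Choose primitives $t_1,t_2\in F_{n-1}$ over $K$ that are algebraically independent over $K$, and put $t_3=t_1+t_2$. By Lemma~\ref{lemma: dictionary}, we have $K(t_i)\sh=K\sh(T_i)$ for primitives $T_i$ over $K\sh$. Moreover $K(t_1,t_2)\sh=K\sh(T_1,T_2)$, and its Galois group is the product of the two groups of translations. So $T_1$ and $T_2$ are algebraically independent over $K\sh$. The field $K\sh(T_3)$ corresponds to a line in $k_E^2$ other than the two axes. After rescaling $T_1$ and $T_2$, we may therefore assume that $T_3=T_1+T_2$.

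\smallskip
\emph{Step 1: An additive map.} Let $a_1,a_2\in K$ and $a_3=a_1+a_2$. Let $f_i\in K\sh(T_i)$ represent $\psi(t_i+a_i)$. A non-trivial translation of $t_i$ changes the class of $t_i+a_i$ modulo $F^\times$. Since $\psi$ is injective and equivariant, $f_i\notin K\sh$. So in the module of differentials of $K\sh(T_1,T_2)$ over $E$ we can write
\[
\frac{df_i}{f_i}=\frac{dT_i+\eta_i}{h_i},\qquad\text{where }\ h_i=\frac{f_i}{\partial f_i/\partial T_i}\in K\sh(T_i)\ \text{ and }\ \eta_i\in K\sh(T_i)\otimes_{K\sh}\Omega_{K\sh/E}.
\]
Here $\partial/\partial T_i$ is the formal derivative over $K\sh$.

The elements $(t_1+a_1)/(t_3+a_3)$ and $(t_2+a_2)/(t_3+a_3)$ have sum $1$. By Proposition~\ref{prop: multiplicative}, $f_1/f_3$ and $f_2/f_3$ are algebraically dependent over $E$. Hence there is a relation
\[
\lambda_1\frac{df_1}{f_1}+\lambda_2\frac{df_2}{f_2}=(\lambda_1+\lambda_2)\frac{df_3}{f_3}
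\]
with $\lambda_1,\lambda_2\in K\sh(T_1,T_2)$ not both zero. Comparing the coefficients of $dT_1$ and $dT_2$ gives $\lambda_1/h_1=\lambda_2/h_2=(\lambda_1+\lambda_2)/h_3$, and this common value is non-zero. Therefore
\begin{equation}\label{eq: functional}
h_1(T_1)+h_2(T_2)=h_3(T_1+T_2)\qquad\text{and}\qquad\eta_1+\eta_2=\eta_3.
\end{equation}

Differentiating the first equation with respect to $T_1$ and $T_2$ shows that the formal derivatives of the $h_i$ are all equal to one element of $K\sh$. On the other hand, $1/h_i$ is the logarithmic derivative of a rational function, so it vanishes at infinity and has integer residues. It follows that
\[
h_i=\frac{T_i+b_i}{m},\qquad f_i=e_i\,(T_i+b_i)^m,\qquad b_1+b_2=b_3,
\]
with $b_i,e_i\in K\sh$ and a non-zero integer $m$. Then $\eta_i=db_i+h_i\,de_i/e_i$. Comparing the coefficients of $T_1$ and $T_2$ in the second equation of (\ref{eq: functional}) shows that the three forms $de_i/e_i$ are equal. Thus $e_1\equiv e_2\equiv e_3$.

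The element $b_i=b_i(a_i)$ depends only on $a_i$. By varying $a_1$ while $a_2=0$, we see that $m$ and the class $e$ of $e_1$ do not depend on $a_1$. The identity $b_1(a_1)+b_2(a_2)=b_3(a_1+a_2)$ implies that the map $\f(a)=b_1(a)-b_1(0)$ is additive. With $t=t_1$ and $T=T_1+b_1(0)$, we have shown that
\begin{equation}\label{eq: psi on lines}
\psi(t+a)\equiv e\,(T+\f(a))^m\qquad\text{for all }a\in K.
\end{equation}

Since $\psi$ is injective, so is $\f\colon K\to K\sh$. By (\ref{eq: psi on lines}) and equivariance, the translation $t\mapsto t+c$ corresponds under $\alpha$ to the translation $T\mapsto T+\f(c)$. Hence $\f(k)=k_E$. We rescale $T$ and $\f$ by an element of $k_E^\times$ so that $\f(1)=1$.

\smallskip
\emph{Step 2: Comparison with $\psi$.} Let $a\in K^\times$. The elements $a/t$ and $(t+a)/t$ are algebraically dependent. By (\ref{eq: psi on lines}), the element $\psi(a)/(eT^m)$ is therefore algebraic over $E(\f(a)/T)$. So the same is true of $\psi(a)/(e\f(a)^m)$. The latter lies in $K\sh$, over which $\f(a)/T$ is transcendental, and hence it lies in $E$. Taking $a=1$ gives $e\equiv1$. Thus
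\[
\psi(a)\equiv\f(a)^m\qquad\text{and}\qquad\psi(t)\equiv T^m.
\]
In particular $\kappa_t(1/m)\sh=0$. So $t$ is an $m$-th power in $K(t)$, which forces $m=\pm1$.

\smallskip
\emph{Step 3: Multiplicativity.} By Step 2, for $a,b\in K^\times$ there is $c(a,b)\in E^\times$ with
\[
\f(ab)=c(a,b)\,\f(a)\f(b).
\]
If $a/a'\notin F$, then $\f(a)$ and $\f(a')$ are linearly independent over $E$, because $\psi$ is injective. Expanding $\f((a+a')b)$ then gives $c(a,b)=c(a+a',b)=c(a',b)$. Since $K\neq F$, it follows that $c(a,b)$ does not depend on $a$. Hence $c(a,b)=c(1,b)=1$, and $\f\colon K\to K\sh$ is an embedding of fields.

\smallskip
Finally, let $K\subseteq K'$ in $\cK$. By Lemma~\ref{lemma: unique}, the embeddings constructed for $K$ and for $K'$ agree on $K\smallsetminus F$, and hence on $K$, and they have the same sign $m$. So the embeddings glue to one on $F_{n-1}$. If $m=-1$, we change the sign of $\iota$.
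\end{proof}

\section{The anabelian theorems}\label{sec: main}

We now drop the assumptions of Section~\ref{sec: field} and prove our main results. The following definition makes precise in which sense the embedding is canonical.

\begin{defi}\label{def: attached}
Let $\alpha\colon G_n(E)\to G_n(F)$ be an open morphism, where $2\leq n\leq\infty$. An embedding of fields $\f\colon F_{n-1}\to E_n$ is \emph{attached to $\alpha$} if the following conditions hold.
\begin{enumerate}
\item We have $\sigma\circ\f=\f\circ\alpha(\sigma)$ for all $\sigma\in G_{\bar E}$.
\item There is an isomorphism $\iota$ between the groups of roots of unity of $k$ and $k_E$ with the following property. For each $a\in F_{n-1}^\times$ there is a differential field $L\subseteq E_n$, finitely generated over $\bar E$ and containing $\f(a)$, such that
\[
\kappa_{\f(a)}(q)=\iota\circ\kappa_a(q)\circ\alpha\qquad\text{on }\Aut^\del(E_\infty/L),\text{ for all }q\in\Q.
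\]
\end{enumerate}
\end{defi}

The right-hand side in (ii) is defined, because $\alpha(G_L)$ fixes $a$ by (i). For $n=\infty$, the roots of $a$ lie in the domain of $\f$, so (ii) follows from (i).

\begin{theo}\label{result}
Let $F$ be a differential field and $2\leq n\leq\infty$. Assume that
\begin{itemize}
\item[(a)] $\dim_kF/\del F=\infty$, or that
\item[(b)] $n\geq3$ and $F_\infty$ is not algebraic over $F$.
\end{itemize}
Let $E$ be any differential field and let $\alpha\colon G_n(E)\to G_n(F)$ be an open morphism. Then exactly one embedding $\f$ is attached to $\alpha$. It satisfies
\[
\sigma\circ\f=\f\circ\alpha(\sigma)\qquad\text{for all }\sigma\in G_n(E).
\]
Moreover, $\f(k)=k_E$ and $\f(F_j)\subseteq E_j$ for $0\leq j\leq n-1$.
\end{theo}

By Lemma~\ref{lemma: many primitives}, condition (a) holds whenever $F\neq k$ is finitely generated over $k$.

\begin{proof}
We first show that
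\begin{equation}\label{eq: connected}
\alpha(G_{\bar E})=G_{\bar F}.
\end{equation}
For this purpose we may replace $F$ by the fixed field of the image of $\alpha$, which is a finite extension. So assume that $\alpha$ is surjective. The preimage of a closed subgroup of finite index is closed of finite index, and hence contains $G_{\bar E}$. Thus $\alpha(G_{\bar E})=G_N$ for a differential field $N\supseteq\bar F$. Let $K\subseteq N$ be a differential field that is finitely generated over $F$. Then $K\sh$ is contained in $\bar E$, and it is finitely generated over $E$ by Lemma~\ref{lemma: dictionary}(ii). So $G_{K\sh}$ has finite index, and therefore so does $G_K$. Hence $N=\bar F$, which proves (\ref{eq: connected}).

Consequently $\alpha$ restricts to a surjective morphism $G_n(\bar E)\to G_n(\bar F)$. We check that $\bar F$ satisfies $(*)$. In case (a) take $B=\bar F$. In case (b), the field $F_1$ is transcendental over $F$, since otherwise the tower would stop at $\bar F$. Take for $B\subseteq F_1$ any differential field that is finitely generated and transcendental over $\bar F$. By Lemma~\ref{lemma: many primitives}, there are infinitely many algebraically independent primitives over $B$, and they lie in $F_2\subseteq F_{n-1}$.

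Let $\f$ be the embedding given by Proposition~\ref{prop: addition}. It satisfies $\f(k)=k_E$, and it satisfies the identity in Definition~\ref{def: attached}(ii) with $L=K\sh$. For $\sigma\in G_n(E)$, put $\f'=\sigma^{-1}\circ\f\circ\alpha(\sigma)$. Conjugating by $\sigma$ shows that $\f'$ satisfies the same identity, with the same $\iota$ and suitable fields $L$. Both $\f$ and $\f'$ map elements outside $\bar F$ to elements outside $\bar E$, because $\psi$ is injective. So Lemma~\ref{lemma: unique}, applied in a sufficiently large $L$, gives $\f(a)=\f'(a)$ for all $a\notin\bar F$. These elements generate $F_{n-1}$, so $\f=\f'$. Thus $\f$ is equivariant for all of $G_n(E)$, and in particular it is attached to $\alpha$.

Let $\f'$ be any embedding attached to $\alpha$. By (\ref{eq: connected}) and Definition~\ref{def: attached}(i), it maps elements outside $\bar F$ to elements outside $\bar E$. The isomorphisms $\iota$ belonging to $\f$ and $\f'$ differ by an element of $\widehat\Z^\times$. Lemma~\ref{lemma: unique} again gives $\f=\f'$.

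It remains to compare the layers. Equivariance gives $\f(F)\subseteq E$. Suppose that $\f(F_j)\subseteq E_j$ and $j+1\leq n-1$. Then $\alpha(G_{E_j})$ fixes $F_j$. Let $V\subseteq F_{j+1}$ be the solution space of a scalar linear differential equation over $F_j$. Then $\f(V)$ is a finite dimensional $k_E$-vector space that is stable under $G_{E_j}$. The monic differential operator with solution space $\f(V)$ is therefore fixed by $G_{E_j}$, so its coefficients lie in $E_j$. Hence $\f(V)\subseteq E_{j+1}$. The spaces $V$ generate $F_{j+1}$ over $F_j$, and the claim follows by induction.
\end{proof}

\begin{cor}\label{cor: isom}
Assume that each of $F$ and $E$ satisfies {\rm (a)} or {\rm (b)} of Theorem~\ref{result}. The embedding attached to an isomorphism $G_n(E)\to G_n(F)$ is an isomorphism of fields $F_{n-1}\to E_{n-1}$. It maps $F$ onto $E$ and $k$ onto $k_E$.
\end{cor}

\begin{proof}
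The composite of the embeddings attached to two open morphisms is attached to the composite morphism. Indeed, condition (i) is clear. For (ii), one enlarges the finitely generated fields $L$, using Lemma~\ref{lemma: dictionary}(ii). The identity is attached to the identity. By uniqueness, the embeddings attached to an isomorphism and to its inverse are inverse to each other.
\end{proof}

We next consider the fields to which Matzat's conjecture applies. One-variable function fields are equipped with a non-zero derivation over their constants.

\begin{cor}\label{cor: curves}
Let $F$ and $E$ be one-variable function fields and let $2\leq n\leq\infty$.
\begin{enumerate}
\item The groups $G_n(E)$ and $G_n(F)$ are isomorphic if and only if the fields $E$ and $F$ are.
\item There is an open morphism $G_n(E)\to G_n(F)$ if and only if there is an embedding of fields $F\to E$ that maps $k$ onto $k_E$.
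\item There is a split surjection from $\Out(G_n(F))$ onto the automorphism group of the field $F$.
\end{enumerate}
\end{cor}

\begin{proof}
An embedding as in (ii) makes $E$ a finite extension of $F$. It becomes a map of differential fields once the derivation of $E$ is multiplied by a suitable element of $E^\times$. It then extends to an isomorphism $F_n\to E_n$, which is unique up to $G_n(F)$, and which identifies $G_n(E)$ with a closed subgroup of finite index in $G_n(F)$. The restriction of this isomorphism to $F_{n-1}$ is attached to the inclusion of groups.

This applies in particular to any isomorphism of fields $F\to E$, since $k^\times$ and $k_E^\times$ are the groups of infinitely divisible elements. All assertions now follow from Theorem~\ref{result} and Corollary~\ref{cor: isom}. In (iii), an automorphism of $G_n(F)$ is sent to the restriction to $F$ of the inverse of the attached isomorphism.
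\end{proof}

For example, a closed subgroup of finite index in $G_2(\C(x))$ is isomorphic to the whole group if and only if the corresponding curve has genus zero. In $G_1(\C(x))$, every closed subgroup of finite index is isomorphic to the whole group (\cite{BHHW}, \cite{Wibmer}).

For the Picard-Vessiot closure, every closed subgroup is again a group of the same kind. This allows us to remove the assumption of openness.

\begin{theo}\label{theo: closure}
Let $F$ and $E$ be differential fields, and let $\alpha\colon G_\infty(E)\to G_\infty(F)$ be a morphism whose image has an infinite orbit on $F_\infty$. Then there is a unique embedding of fields $\f\colon F_\infty\to E_\infty$ with $\sigma\circ\f=\f\circ\alpha(\sigma)$ for all $\sigma\in G_\infty(E)$. It satisfies $\f(F)\subseteq E$ and $\f(k)=k_E$.
\end{theo}

\begin{proof}
The image of $\alpha$ is closed, so it equals $G_K=G_\infty(K)$ for a differential field $K$ between $F$ and $F_\infty$. By assumption, $K_\infty=F_\infty$ is not algebraic over $K$. Apply Theorem~\ref{result} to the surjective morphism $G_\infty(E)\to G_\infty(K)$. Uniqueness holds because every equivariant embedding is attached to $\alpha$ when $n=\infty$.
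\end{proof}

\begin{rem}
Corollary~\ref{cor: isom} fails for $n=1$, by \cite{BHHW} and \cite{Wibmer}. It also fails if $F_\infty/F$ and $E_\infty/E$ are allowed to be algebraic. In that case the groups are the usual absolute Galois groups. They are trivial, for instance, whenever $F=F_\infty$ and $E=E_\infty$.
\end{rem}

Finally, we show that the third layer carries information about the derivation.

\begin{cor}\label{cor: darboux}
In Theorem~\ref{result}, assume that {\rm (a)} holds and that $n\geq3$. For $c_i\in k$ and $a_i\in F^\times$ we have
\[
\sum_i c_i\,\frac{\del a_i}{a_i}=0\quad\Longrightarrow\quad\sum_i\f(c_i)\,\frac{\del\f(a_i)}{\f(a_i)}=0.
\]
Suppose in addition that $F/k$ is finitely generated, and that the annihilator of $\del$ in $\Omega_{F/k}$ is spanned over $F$ by forms $\sum_i c_i\,da_i/a_i$. Then $\del\circ\f=e\cdot(\f\circ\del)$ on $F$ for some $e\in E^\times$.
\end{cor}

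\begin{proof}
For $w\in F_1$, choose $y\in F_2^\times$ with $\del y=wy$ and put $\lambda(w)=\del\f(y)/\f(y)$. Since $\f(k)=k_E$, this does not depend on the choice of $y$. The map $\lambda$ is additive and equivariant. For the first assertion, it suffices to show that $\lambda(cb)=\f(c)\lambda(b)$ for $c\in k$ and $b\in F$.

Let $t$ be a transcendental primitive over $F$, and put $T=\f(t)$. We apply Lemma~\ref{lemma: dictionary} to $G_n(\bar E)\to G_n(\bar F)$. The extension $\bar F(t)\sh/\bar E$ has no proper intermediate differential fields, so $\bar F(t)\sh=\bar E(T)$. By equivariance, $\lambda(bt)=g(T)$ for a rational function $g$ over $\bar E$, and
\[
g(T+\f(c))-g(T)=\lambda(cb)\in\bar E\qquad\text{for all }c\in k.
\]
So $g$ is a polynomial of degree at most one. Its coefficient of $T$ is $\lambda(b)$, and $\lambda(cb)=\f(c)\lambda(b)$.

For the second assertion, $\del\circ\f$ and $\f\circ\del$ define two non-zero linear forms on $E\otimes_F\Omega_{F/k}$. We have just shown that the first vanishes on the kernel of the second, so they are proportional.
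\end{proof}

\begin{rem}
For $\mu\in k\smallsetminus\Q$, let $F^\mu$ be the field $k(x,y)$ with $\del x=x$ and $\del y=\mu y$. These differential fields all have the same underlying field and the same constants. We claim that for $n\geq3$, the groups $G_n(F^\mu)$ and $G_n(F^\nu)$ are isomorphic if and only if $\mu$ and $\nu$ lie in the same orbit of $\GL_2(\Z)\times\Aut(k)$, where $\GL_2(\Z)$ acts by M\"obius transformations.

Sufficiency follows by a monomial change of variables. Conversely, let $\f\colon F^\mu\to F^\nu$ come from an isomorphism of the groups. By Corollary~\ref{cor: darboux},
\[
\frac{d\f(y)}{\f(y)}-\f(\mu)\frac{d\f(x)}{\f(x)}=g\cdot\Bigl(\frac{dy}{y}-\nu\,\frac{dx}{x}\Bigr)
\]
for some $g\in F^\nu$. Taking exterior derivatives gives $\del g=0$, so $g\in k$. Since $\f(\mu)\notin\Q$, taking residues shows that $\f(x)$ and $\f(y)$ have no zeros or poles on the torus $xy\neq0$. So they are constant multiples of monomials. Their exponents form a matrix in $\GL_2(\Z)$, because they generate $k(x,y)$, and the claim follows by comparing coefficients.
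\end{rem}

It remains open whether $G_\infty(F)$ determines the derivation of every finitely generated differential field $F$ up to a factor. By Corollary~\ref{cor: isom}, it would suffice to show that every $k$-derivation of $F_\infty$ commuting with $G_\infty(F)$ is a multiple of $\del$.

\end{document}
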